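\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\cA{\mathcal A}
\newcommand\cO{\mathcal O}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Pol{Pol}
\DeclareMathOperator\age{age}
\DeclareMathOperator\val{val}
\DeclareMathOperator\Res{Res}

\title{On the Kodaira dimension of the moduli space of Abel's curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperelliptic curves of genus $g$ for which Abel's equation $P^2-RQ^2=1$ has
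a smallest solution of degree $n$ form a moduli space of dimension $g$. For
large $g$ we determine the Kodaira dimension of each of its components, except
when $n$ lies in an interval of bounded length.

A component is uniruled up to an explicit value of $n$, which lies between
$2g+2$ and $4g+1$. It is of general type as soon as $n$ exceeds that value by an
absolute constant.
\end{abstract}

Abel \cite{Ab} reduced the question of when a hyperelliptic integral is a
logarithm to the equation $P^2-RQ^2=1$, where $R$ is a square free polynomial of
degree $2g+2$. Ekedahl \cite{Ek} proposed to study all the solutions of degree
$n$ at once. He showed that they form a smooth moduli stack of dimension $g$ and
described its components by a braid group action. Bogatyrev and Gendron
\cite{BG} then proved that the components of primitive solutions are classified
by the numbers $r_1\le r_2$ of roots of $R$ at which $P$ takes the two values
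$\pm1$.

One would next like to know whether the solutions can be written down in terms
of free parameters. For $g=1$ the moduli space is the modular curve $Y_1(n)$,
which is rational only for $n\le10$ and $n=12$. In higher genus Flynn \cite{Fl}
and Lepr\'evost \cite{Le} found special families of hyperelliptic Jacobians with
rational torsion of order linear, respectively quadratic, in $g$. In the other
direction, Looper and Yap \cite{LY} and Gao and Gu \cite{GG} bound torsion over
function fields in terms of the dimension and the gonality. These results do not
give the Kodaira dimension of Abel's moduli spaces. The nearest result of that
kind known to us concerns hyperelliptic curves with freely moving marked points,
where the change from uniruled to general type takes place at $4g+6$ points
\cite{Sc,AB,BM}.

We shall locate the corresponding change for Abel's curves, component by
component. Put
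\[
 n_0:=\max\Bigl\{\frac{r_1+3r_2}{2},\ 2r_2-r_1\Bigr\}.
\]
Our result, Theorem \ref{main}, is that \emph{the component of type $(r_1,r_2)$
is uniruled if $n\le n_0$, and is of general type if $n\ge n_0+C$ and $g\ge C$,
where $C$ is an absolute constant}. Thus the first components of general type
appear at $n=2g+O(1)$ and the last uniruled ones disappear at $n=4g+O(1)$. We do
not decide what happens for $n_0<n<n_0+C$, nor for $n>n_0$ in small genus.

We begin by factoring Pell's equation. This gives a smooth affine chart with a
volume form, and for $n\le n_0$ linear algebra produces rational curves on it.
For larger $n$ we multiply the volume form by powers of the Hankel determinants
attached to Abel's continued fraction. The order of the product along a
valuation is bounded below by a sum over the edges of a tree. The choice of
exponents then becomes a problem in linear programming, which turns out to be
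solvable as soon as the rational curves run out.

No compactification will be needed, as we work with valuations throughout. The
method borrows from several sources. Estimating forms on logarithmic derivations
is in the spirit of Temkin's K\"ahler seminorm \cite{Te}. Our trees are close to
the cluster pictures of \cite{DDMM}, and automorphisms are dealt with by the age
of Reid and Tai \cite{Ta}. The products of determinants were suggested by the
theta blocks of Gritsenko, Skoruppa and Zagier \cite{GSZ}, which give weight two
forms on modular curves.

\begin{conventions}
Varieties are defined over $\C$, and birational properties of a moduli space
refer to the coarse space. As in \cite{Ek}, a monic polynomial is
\emph{normalised} if the sum of its roots is zero. We write $\Pol_d$ for the
polynomials of degree less than $d$, and $\|x\|$ for the distance from a real
number $x$ to $\Z$. The letters $c$ and $C$, with or without indices, denote
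positive absolute constants.
\end{conventions}

\section{Preliminaries}\label{prelim}

Let $K$ be a function field of dimension $g$ and $v$ a divisorial valuation of
$K$ with value group $\Z$. Choose a uniformiser $\varpi$ and elements
$y_2,\dots,y_g$ whose residues form a transcendence basis of the residue field.
Then $K$ embeds in
\[
 L:=\kk((\varpi^{1/N})),\qquad \kk:=\overline{\C(y_2,\dots,y_g)},
\]
for any $N$, and any finite extension of $K$ embeds in $L$ for a suitable $N$.
We put $|f|=\exp(-v(f))$ and let $\cO$ be the valuation ring of $L$. Let $\sigma$
be the automorphism of $L$ over $\kk((\varpi))$ that multiplies $\varpi^{1/N}$
by $\exp(2\pi i/N)$.

The derivations $\partial_1=\varpi\,\partial/\partial\varpi$ and
$\partial_i=\partial/\partial y_i$ act on $L$, commute with $\sigma$, and satisfy
$|\partial_if|\le|f|$. For a pluricanonical form $\omega$ of weight $k$ we put
\[
 \val(\omega):=\tfrac1k\,v\bigl(\omega(\partial_1,\dots,\partial_g)\bigr).
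\]
A form defined over $K$ is regular at $v$ precisely when $\val(\omega)\ge1$.

Let $M$ be an $\cO$-lattice with a $\sigma$-semilinear automorphism $\tau$ such
that $\tau^N=1$. Write the eigenvalues of $\tau$ on the reduction $\overline M$
as $\exp(-2\pi i\theta_j)$ with $0\le\theta_j<1$, and put
$\age(\tau):=\sum\theta_j$. The same definition applies to powers of $\tau$, and
$\age(\tau^k)\le k\age(\tau)$. If $\Omega$ is a volume form on $M\otimes L$, we
write $v(\Omega(M))$ for the valuation of $\Omega$ on a basis of $M$.

\begin{lemma}\label{age}
If $e_1,\dots,e_g\in M$ are fixed by $\tau$, where $g$ is the rank of $M$, then
$v(\Omega(e_1,\dots,e_g))\ge v(\Omega(M))+\age(\tau)$.
\end{lemma}
\begin{proof}
By averaging, $M$ has a basis $b_j$ with
$\tau b_j=\exp(-2\pi i\theta_j)b_j$. The fixed vectors are then spanned over
$\kk[[\varpi]]$ by the $\varpi^{\theta_j}b_j$.
\end{proof}

Now let $P\in L[x]$ be monic of degree $n$, and assume that $P$ and $P\pm1$ split
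in $L$. Over $\overline L$ the set $\{|P|\le1\}$ is a finite disjoint union of
closed discs, which we call \emph{leaves}. A \emph{node} is either a leaf or the
smallest closed disc containing two given leaves. The nodes form a tree under
inclusion, and the largest one, $o$, is its \emph{top}.

For a node $w$, let $\rho_w$ be its radius, $x_w\in L$ a centre and $\pi_w$ the
power of $\varpi$ with $|\pi_w|=\rho_w$. The reduction of $\xi=(x-x_w)/\pi_w$ is
a coordinate on the \emph{residue line} of $w$. Let $a_w$ be the number of roots
of $P$ in $w$ and put $\alpha_w=a_w/n$. On a leaf $\eps$ the polynomial $P$ is
integral in $\xi$ with a reduction of degree $a_\eps$. Hence $\eps$ also contains
$a_\eps$ roots of each of $P\pm1$, and $|P|_\eps=1$, where $|\cdot|_\eps$ is the
Gauss norm of $\eps$. We put
\[
 u:=\log\rho_o,\qquad \ell_w:=\log(\rho_{w'}/\rho_w)>0
 \quad\text{if $w'$ is the parent of $w$.}
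\]
\emph{Sums involving $\ell_w$ run over the nodes $w\ne o$.} Finally,
$d_{\eps\eps'}$ is the radius of the smallest node containing $\eps$ and
$\eps'$, so that $d_{\eps\eps}=\rho_\eps$.

Given a number $\beta_\eps$ for each leaf, let $\beta_w$ be the sum over the
leaves contained in $w$, and put $\hat\beta_w:=\beta_w-\beta_o\alpha_w$.

\begin{lemma}\label{tree}
For every leaf $\eps$ we have
\begin{equation}\label{path}
 u=\sum_{w\supseteq\eps}\ell_w\alpha_w .
\end{equation}
In particular $u\ge0$, and $u=0$ if there is only one leaf. Moreover
$u=\sum\ell_w\alpha_w^2$, and for all $\beta,\beta'$
\begin{equation}\label{energy}
 -\sum_{\eps,\eps'}\beta_\eps\beta'_{\eps'}\log d_{\eps\eps'}
   =\sum\ell_w\hat\beta_w\hat\beta'_w,\qquad
 -\sum_\eps\beta_\eps\log\rho_\eps=\sum\ell_w(1-\alpha_w)\beta_w .
\end{equation}
\end{lemma}
\begin{proof}
We have $\log d_{\eps\eps'}=u-\sum_{w\supseteq\eps\cup\eps'}\ell_w$. Thus
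$\prod_{\eps'}d_{\eps\eps'}^{a_{\eps'}}=|P|_\eps=1$ gives \eqref{path}.
Multiplying \eqref{path} by $\beta_\eps$ and summing gives
$\sum\ell_w\alpha_w\beta_w=\beta_ou$. The left hand sides in \eqref{energy} are
$\sum\ell_w\beta_w\beta'_w-\beta_o\beta'_ou$ and $\sum\ell_w\beta_w-\beta_ou$,
and the formulas follow.
\end{proof}

\section{Pell families}

Let $g\ge1$ and let $R$ be monic and square free of degree $2g+2$. Suppose that
$P^2-RQ^2=1$ has a solution with $P$ non-constant. The least possible degree $n$
of $P$ is the \emph{order} of $R$. It is also the order of the difference of the
two points at infinity on the curve of $\sqrt R$, and so is locally constant in
families of solutions. A solution $P$ of that degree is unique up to sign, and
the others are the $\pm T_k\circ P$, with $T_k$ the Chebyshev polynomials. The
stack of \cite{Ek} classifies the curves whose order divides $n$, so it is enough
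to treat each order separately.

After scaling $x$ we may assume that $P$ is monic. Then
\[
 P-1=R_1Q_1^2,\qquad P+1=R_2Q_2^2,\qquad R=R_1R_2
\]
with monic $R_i$ and $Q_i$, of degrees $r_i$ and $q_i=(n-r_i)/2$. We choose the
sign of $P$ so that $r_1\le r_2$ and call $(r_1,r_2)$ the \emph{type}. By
\cite[Theorems 1.1 and 1.2]{BG}, the $R$ of order $n$, taken up to affine
substitutions, form a smooth orbifold of dimension $g$. It has exactly one
component $\cA^n(r_1,r_2)$ for each type with
\[
 r_1+r_2=2g+2,\qquad 0<r_1\le r_2\le n,\qquad r_1\equiv r_2\equiv n \pmod 2 .
\]
We fix such a component $\cA$ and put $G:=g+1$.

Consider the affine space of monic quadruples $(R_1,R_2,Q_1,Q_2)$ of the given
degrees. Its tangent space $W$ consists of the vectors $(\delta F)$ with
$\delta F\in\Pol_{\deg F}$. Here and below $F$ runs through the four polynomials.
The differential of $R_2Q_2^2-R_1Q_1^2$ is a linear map
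$\Phi\colon W\to\Pol_n$.

\begin{proposition}\label{smooth}
Over a field of characteristic zero, let $R_1Q_1^2$ and $R_2Q_2^2$ be monic of
the same degree $a\ge1$ and differ by a non-zero constant. The $R_i$ need not be
square free. Then $\Phi\colon W\to\Pol_a$ is surjective, and $R_1$ and $R_2$ are
not both squares.
\end{proposition}
\begin{proof}
The variations $Q_i(Q_i\,\delta R_i+2R_i\,\delta Q_i)$ are exactly the multiples
of $E_i:=Q_i\gcd(Q_i,R_i)$ in $\Pol_a$. Comparing multiplicities of roots shows
that $E_i$ divides the common derivative of $R_1Q_1^2$ and $R_2Q_2^2$. As $E_1$
and $E_2$ are coprime, $\deg E_1+\deg E_2<a$, and so their multiples span
$\Pol_a$. The last claim holds because two squares of non-constant polynomials
cannot differ by a non-zero constant.
\end{proof}

\begin{remark}
This proves smoothness directly from Pell's equation, a point left open in
\cite[\S3]{Ek}.
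\end{remark}

The variety $\{R_2Q_2^2-R_1Q_1^2=2\}$ is thus smooth of dimension $g+1$. It has a
nowhere vanishing volume form, the quotient of the standard volume forms of $W$
and $\Pol_n$. Translation of $x$ preserves this form and has vector field
$\mathbf t=(F')$. Let $V$ be the subvariety where $P$ is normalised, which is also
the quotient by translations. Contracting with $\mathbf t$ gives a nowhere
vanishing $g$-form $\Omega$ on $V$.

Let $\Gamma$ be the group of $\zeta\in\C$ with $\zeta^n=1$, or with
$\zeta^n=\pm1$ if $r_1=r_2$. It acts on $V$ by
\[
 \gamma_\zeta\colon F(x)\mapsto\zeta^{-\deg F}F(\zeta x),
\]
where the indices $1$ and $2$ are interchanged if $\zeta^n=-1$. Two points of $V$
with $R$ square free and of order $n$ give the same point of $\cA$ precisely when
they are conjugate under $\Gamma$.

\begin{proposition}\label{real}
There is a real point of $V$ at which $R$ is square free and of order $n$, the
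roots of $Q_2$ are real and simple, and all residues of $Q_1/Q_2$ have the same
sign.
\end{proposition}
\begin{proof}
By \cite{Da}, any sequence of $n-1$ real numbers that goes alternately up and down
is the sequence of critical values of a real polynomial of degree $n$ with simple
real critical points. So there is a monic normalised $P$ with critical points
$x_1>\dots>x_{n-1}$ such that $P(x_i)=(-1)^i$ for
\[
 i\in\{2,4,\dots,2q_1\}\cup\{3,5,\dots,2q_2+1\}
\]
and $P(x_i)=2(-1)^i$ for the other $i$. These indices are less than $n$ because
$r_1\ge1$ and $r_2\ge2$. This gives a point of $V$ with $R$ square free. As
$q_1\ge q_2$, exactly one root of $Q_1$ lies between consecutive roots of $Q_2$,
so the residues have the same sign.

To the right of $x_1$ there is an interval $J$, bounded by roots of $R$, which $P$
maps bijectively onto $[-1,1]$. Suppose that $P=\pm T_k\circ P_0$ with $P_0$ a
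solution for the same $R$. Then $P_0$ maps $J$ injectively into
$T_k^{-1}[-1,1]=[-1,1]$, with the values $\pm1$ at the end points. Hence $T_k$ is
injective on $[-1,1]$, and $k=1$.
\end{proof}

Let $Z$ be the component of $V$ through this point and $\Gamma_Z$ its stabiliser.
Then $Z$ dominates $\cA$, and the function field of $\cA$ is
$K:=\C(Z)^{\Gamma_Z}$.

\section{Low orders}

\begin{proposition}\label{low}
If $n\le n_0$, then $\cA$ is uniruled.
\end{proposition}
\begin{proof}
Suppose first that $q_2\le1$. We may take $Q_2=x^{q_2}$ if we no longer ask the
other polynomials to be monic. Given $Q_1$, with $Q_1(0)\ne0$ if $q_2=1$, the
condition $Q_2^2\mid R_1Q_1^2+2$ amounts to $2q_2\le r_1+1$ independent linear
equations for $R_1$. So $\cA$ is unirational.

Now let $q_2\ge2$ and take a general point of $Z$. Then $Q_2$ has simple roots.
We look for polynomials $U$ and $S$, not both zero, with
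\[
 \deg U\le r_1-q_2,\qquad \deg S\le q_1-q_2,\qquad
 UQ_1+2SR_1\equiv0 \pmod{Q_2}.
\]
There are $q_2$ equations and $\max(r_1-q_2+1,0)+q_1-q_2+1$ unknowns. The
inequality $n\le(r_1+3r_2)/2$ says that $r_1+q_1\ge3q_2$, and $n\le2r_2-r_1$ says
that $q_1\ge2q_2$. In either case there is a solution. Put
\[
 P_t:=1+(R_1+tUQ_2)(Q_1+tSQ_2)^2 .
\]
Then $Q_2^2$ divides $P_t+1$ for all $t$, so we have a rational map from the
$t$-line to $\cA$ passing through our point.

If this map were constant, a general $P_t$ would be $\pm P$ composed with an
affine substitution. That substitution must take the roots of $Q_2$ to critical
points of $P$. As $q_2\ge2$, this leaves finitely many possibilities, whereas
$P_t$ has positive degree in $t$.
\end{proof}

\section{Infinitesimal calculations}\label{inf}

Fix a divisorial valuation $v$ of $K$ and an embedding $\C(Z)\subset L$ extending
that of $K$. This gives a point $z=(R_1,R_2,Q_1,Q_2)$ of $Z(L)$. We take $N$
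divisible by $2n$ and so large that $P$ and $P\pm1$ split.

We have $\sigma z=\gamma_\zeta z$ for some $\zeta\in\Gamma_Z$. The semilinear map
$\tau:=\gamma_\zeta^{-1}\sigma$ fixes $z$ and the tangent vectors $\partial_iz$.
It acts on the affine line by $x\mapsto\zeta\sigma(x)$ and preserves the tree of
$P$. If $\tau^k$ fixes a node $w$, it acts on the residue line of $w$ as a rotation
with multiplier
\begin{equation}\label{mult}
 \zeta^k\exp\bigl(2\pi ik\,v(\pi_w)\bigr).
\end{equation}

Let $m_{i,w}$ and $p_{i,w}$ be the numbers of roots of $R_i$ and of $Q_i$ in $w$.
Then $m_{i,w}+2p_{i,w}=a_w$. Put
\[
 h:=\frac Gn,\qquad y:=\frac{r_2-r_1}{2n}=\frac{q_1-q_2}n,\qquad
 m_w:=\frac{m_{1,w}+m_{2,w}}2\in\Z,
\]
\[
 X_w:=\hat p_{1,w}+\hat p_{2,w}=ha_w-m_w,\qquad
 Y_w:=\hat p_{1,w}-\hat p_{2,w}=p_{1,w}-p_{2,w}-ya_w .
\]

For a leaf $\eps$, let $F_\eps$ be the monic factor of $F$ whose roots lie in
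$\eps$. Writing the $F_\eps$ in the coordinate $\xi$, making them monic and
reducing, we obtain a quadruple $(\overline F_\eps)$ over $\kk$ as in Proposition
\ref{smooth}, with $a=a_\eps$. In particular $m_w\ge1$ for every node. Let
$T_\eps$ be the kernel of the map $\Phi$ of this quadruple, divided by the
translation vector. It has dimension $m_\eps-1$.

\begin{proposition}\label{lattice}
There is a $\tau$-stable lattice $M$ in the tangent space of $Z$ at $z$ with the
following properties.
\begin{enumerate}
\item[(i)] It contains the vectors $\partial_iz$.
\item[(ii)] We have
\[
 v(\Omega(M))=\sum\ell_w\Bigl(\tfrac54(X_w^2+Y_w^2)
   +(1-\alpha_w)\bigl(\tfrac12m_w-1-\alpha_w\bigr)\Bigr).
\]
\item[(iii)] As a representation of $\tau$, $\overline M$ is the direct sum of the
$T_\eps$ and of a space $N_w$ for each node $w$ that is not a leaf. The space
$N_w$ is spanned by one vector for each child of $w$, with the single relation
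that their sum is zero. A power of $\tau$ that fixes $w$ permutes these vectors
and multiplies them by a common power of its multiplier.
\end{enumerate}
\end{proposition}
\begin{proof}
The partial fraction expansions $\delta F/F=\sum_\eps\delta F_\eps/F_\eps$
decompose $W\otimes L$ into subspaces $W_\eps$. Let $\Lambda_\eps\subset W_\eps$ be
the lattice where $|\delta F_\eps/F_\eps|_\eps\le1$ for all four $F$, and put
$\Lambda_0=\bigoplus\Lambda_\eps$. A fraction $\delta F_\eps/F_\eps$ that is not
zero has strictly smaller norm at any other leaf than at $\eps$. Applying the same
decomposition to $f/P$ shows that
\[
 \Lambda':=\{f\in\Pol_n: |f|_\eps\le1\text{ for all }\eps\}
\]
is a direct sum of similar lattices, with reduction
$\bigoplus_\eps\Pol_{a_\eps}$.

Let $\mathbf t_\eps=(F'_\eps)\in W_\eps$ be the vector that translates the roots
in $\eps$, and put $\mathbf t_w=\sum_{\eps\subseteq w}\mathbf t_\eps$, so that
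$\mathbf t_o=\mathbf t$. The vector $\pi_\eps\mathbf t_\eps$ is primitive in
$\Lambda_\eps$. Define
\[
 \Lambda_1:=\Bigl\{\sum b_\eps\mathbf t_\eps:\ |b_\eps|\le\rho_o,\
   |b_\eps-b_{\eps'}|\le d_{\eps\eps'}\Bigr\},\qquad
 \Lambda:=\Lambda_0+\Lambda_1 .
\]
A basis of $\Lambda_1$ consists of $\pi_o\mathbf t$ and the $\pi_w\mathbf t_{w'}$,
where $w$ is not a leaf and $w'$ runs through all children of $w$ but one. We have
$\Lambda_1\cap\Lambda_0=\bigoplus\cO\pi_\eps\mathbf t_\eps$ and
$\Lambda/\Lambda_1=\bigoplus\Lambda_\eps/\cO\pi_\eps\mathbf t_\eps$.

We claim that $\Phi(\Lambda)=\Lambda'$. The formula
\[
 \Phi(\delta)=(P+1)\Bigl(\frac{\delta R_2}{R_2}+2\frac{\delta Q_2}{Q_2}\Bigr)
   -(P-1)\Bigl(\frac{\delta R_1}{R_1}+2\frac{\delta Q_1}{Q_1}\Bigr)
\]
shows that $\Phi(\Lambda_0)\subseteq\Lambda'$. The reduction of this map is block
diagonal, and up to non-zero constants its blocks are the maps $\Phi$ of the
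reduced quadruples. They are surjective by Proposition \ref{smooth}, so
$\Phi(\Lambda_0)=\Lambda'$. To estimate the image of
$\sum b_{\eps'}\mathbf t_{\eps'}\in\Lambda_1$ at a leaf $\eps$ we may subtract
$b_\eps\mathbf t$, which lies in $\ker\Phi$. After that each $\delta F/F$ has norm
at most $1$ at $\eps$. This proves the claim. We put
\[
 M:=(\Lambda\cap\ker\Phi)/\cO\pi_o\mathbf t .
\]
All these constructions are compatible with $\tau$.

For (i), write $F_\eps=\sum f_j(x-x_\eps)^{\deg F_\eps-j}$, with $f_0=1$ and
$|f_j|\le\rho_\eps^j$. Since $|\partial_if_j|\le|f_j|$, the vector $\partial_iz$
is congruent to $-\sum(\partial_ix_\eps)\mathbf t_\eps$ modulo $\Lambda_0$. Since
$|\partial_i(x_\eps-x_{\eps'})|\le d_{\eps\eps'}$, this last vector lies in
$\Lambda_1+L\mathbf t$.

For (ii), take determinants with respect to the monomial bases. Then
\[
 v(\Omega(M))=v(\det\Lambda)-v(\det\Lambda')+u .
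\]
Let $F$ have $\beta_\eps$ roots in $\eps$. Its part of $\Lambda_0$ has the basis
$(F/F_\eps)\pi_\eps^j(x-x_\eps)^{\beta_\eps-j}$, $1\le j\le\beta_\eps$. Up to sign,
the determinant of this basis is
\[
 \prod_\eps\pi_\eps^{\beta_\eps(\beta_\eps+1)/2}
 \prod_{\eps<\eps'}\Res(F_\eps,F_{\eps'}).
\]
By \eqref{energy} it has valuation
$\frac12\sum\ell_w\bigl(\hat\beta_w^2+(1-\alpha_w)\beta_w\bigr)$. The same formula
with $\beta=a$ gives $v(\det\Lambda')$. Now $\hat a_w=0$,
$\hat m_{i,w}=-2\hat p_{i,w}$ and
$m_{1,w}+m_{2,w}+p_{1,w}+p_{2,w}-a_w=m_w$. Hence
\[
 v(\det\Lambda_0)-v(\det\Lambda')
 =\sum\ell_w\bigl(\tfrac52(\hat p_{1,w}^2+\hat p_{2,w}^2)
   +\tfrac12(1-\alpha_w)m_w\bigr).
\]
The basis of $\Lambda_1$ shows that
$v(\det\Lambda)=v(\det\Lambda_0)-\sum\ell_w$. Together with
$u=\sum\ell_w\alpha_w^2$ this gives (ii).

For (iii), let $N_w$ be spanned by the classes of the $\pi_w\mathbf t_{w'}$, with
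$w'$ a child of $w$, in the quotient of $\overline\Lambda_1$ by $\pi_o\mathbf t$.
Their sum is the class of $\pi_w\mathbf t_w$, which is zero, and that quotient is
$\bigoplus N_w$. In the representation ring of $\tau$ we therefore have
\[
 [\overline M]=\bigl[{\textstyle\bigoplus} N_w\bigr]
 +\bigl[\overline{\Lambda/\Lambda_1}\bigr]-\bigl[\overline{\Lambda'}\bigr].
\]
The last two terms add up to $[\bigoplus T_\eps]$, because the blocks above are
surjective.
\end{proof}

Ages will from now on refer to $\overline M$. The next result says that a
valuation of small age cannot have short edges at the top of its tree.

\begin{proposition}\label{ages}
\begin{enumerate}
\item[(i)] Let a power $\tau'$ of $\tau$ fix a node $w$ and rotate its residue line
with order $e\ge2$. If $w$ is not a leaf, then $\age(\tau')\ge(e-3)/2$. If $w$ is a
leaf, then $e\le2m_w$ and $\age(\tau')\ge(m_w-29)/208$.
\item[(ii)] There is a constant $C_1$ such that, if $\age(\tau)<1$, then
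$\ell_w\ge1/C_1$ for every child $w$ of the top.
\end{enumerate}
\end{proposition}
\begin{proof}
If $w$ is not a leaf, it has at least two children, so some child has an orbit of
length $e$. Then all $e$th roots of unity but at most one are eigenvalues on $N_w$.
This gives the first bound.

Let $w$ be a leaf. Choose $\xi$ so that the rotation is $\xi\mapsto\lambda\xi$.
The roots of $\overline R_{1,w}\overline R_{2,w}$ form an invariant set. They are
not all zero, for otherwise one of the two coprime factors would be $1$ and the
other $\xi^{2m_w}$, contrary to Proposition \ref{smooth}. So $e\le2m_w$.

Call a sum of consecutive powers of the character $\lambda$ a \emph{string}. If
$\tau'$ preserves the indices $1$ and $2$, the variations of each $\overline F_w$
form a string. If it interchanges them, then $e$ is even, as the two halves of the
quadruple are different. In that case $-1$ is a power of $\lambda$, and each of
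the two interchanged pairs gives two strings. In both cases $T_w$ is the sum of
four strings, minus the string $\Pol_{a_w}$, minus one character.

With $k=m_w-1=\dim T_w$, each $e$th root of unity thus has multiplicity at most
$k/e+6$, and there are no other eigenvalues. As $2\le e\le2k+2$, the number of
eigenvalues with $\theta<1/52$ is at most
\[
 (e/52+1)(k/e+6)\le 3k/4+7 .
\]
The others contribute at least $(k/4-7)/52$ to the age. This proves (i).

For (ii), part (i) shows that $\tau$ has order at most $4$ on the residue line of
$o$. So $\tau^{12}$ is trivial there, fixes $w$, and has age less than $12$. By (i)
again, its order $e$ on the residue line of $w$ is bounded by an absolute constant.
Comparing the multipliers \eqref{mult} of $\tau^{12e}$ at $o$ and at $w$ gives
$12e\,\ell_w\in\Z$.
\end{proof}

\section{Hankel determinants}

Write $\oint f$ for the sum of the finite residues of $f\,dx$. For $0\le s\le q_2$
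we put
\[
 H_s:=\det\Bigl(\oint x^{i+j}Q_1/Q_2\Bigr)_{0\le i,j<s},\qquad
 \kappa_s:=\frac{1-y}2-\frac sn .
\]
The $H_s$ are polynomials in the coefficients of $Q_1$ and $Q_2$. They govern the
continued fraction of $Q_1/Q_2$, which is an initial part of that of
$\sqrt{R_2/R_1}$. The numbers $\kappa_s$ divide the interval
\[
 I:=[h/2,(1-y)/2]
\]
into steps of length $1/n$. We also put $\Delta:=\Res(Q_1,Q_2)$, which vanishes
nowhere on $V$.

\begin{proposition}\label{hankel}
No $H_s$ vanishes identically on $Z$. At the point $z$ we have
\[
 v(\Delta)=\tfrac14\sum\ell_w(X_w^2-Y_w^2),\qquad
 v(H_s)\ge\sum\ell_w\bigl(\|\kappa_sa_w-\tfrac12m_w\|^2-\tfrac14Y_w^2\bigr).
\]
\end{proposition}
\begin{proof}
At the point of Proposition \ref{real}, the form $f\mapsto\oint f^2Q_1/Q_2$ is
definite on real polynomials of degree less than $q_2$. So $H_s\ne0$ there.

The reductions of $Q_1$ and $Q_2$ at a leaf are coprime. A root of $Q_1$ in $\eps$
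and a root of $Q_2$ in $\eps'$ are therefore at distance exactly $d_{\eps\eps'}$,
even when $\eps=\eps'$. Now \eqref{energy} gives the formula for $v(\Delta)$.

For $H_s$ we use Heine's formula
\[
 s!\,H_s=\oint\!\cdots\!\oint\ \prod_{i<j}(x_i-x_j)^2\prod_i
   \frac{Q_1(x_i)}{Q_2(x_i)} .
\]
Split each $\oint$ into the sums $\oint_\eps$ of the residues in the various
leaves. These satisfy $|\oint_\eps f|\le\rho_\eps|f|_\eps$. A term in which $s_\eps$
of the variables are assigned to $\eps$ thus has absolute value at most
\[
 \prod_{\eps,\eps'}d_{\eps\eps'}^{\,s_\eps(s_{\eps'}+p_{1,\eps'}-p_{2,\eps'})}.
\]
By \eqref{energy} its valuation is at least
\[
 \sum\ell_w\hat s_w(\hat s_w+Y_w)
 =\sum\ell_w\bigl((\hat s_w+\tfrac12Y_w)^2-\tfrac14Y_w^2\bigr).
\]
Since $p_{1,w}-p_{2,w}\equiv a_w-m_w\pmod2$, we have
$\hat s_w+\frac12Y_w\equiv\kappa_sa_w-\frac12m_w$ modulo $\Z$.
\end{proof}

\section{Choice of exponents}

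The critical nodes will be those with $m_w=1$, and they lead to the following
problem. Put $E(x):=4\|x-\frac12\|^2$.

\begin{definition}
A \emph{weighting} consists of numbers $A,B\ge0$ and a positive measure $\nu$ on
$I$. Its \emph{margin} is $\frac52-A-B-\nu(I)$. For an integer $a\ge1$ we put
\[
 L_a:=A(ya-\iota_a)^2+B(ha-1)^2+\int_IE(\kappa a)\,d\nu(\kappa),
\]
where $\iota_a$ is $0$ for odd $a$ and $1$ for even $a$.
\end{definition}

\begin{proposition}\label{weights}
Let $h>0$ and $0\le y\le h$, and suppose that
\[
 \eta:=\min\{1-2h-y,\ 1-h-3y\}>0 .
\]
Then there is a weighting of margin at least $c_0\eta$ such that $L_a\ge\frac12$
for all $a\ge1$.
\end{proposition}
\begin{proof}
Note that $h<\frac12$ and $y<\frac14$. Suppose that a weighting has $B\ge\frac12$
and that $L_a<\frac12$ for some $a\ge3$. Then $ha<2$, so $1/a\in I$. Adding the mass
$\frac12-L_a$ at $1/a$ raises $L_a$ to $\frac12$ and lowers no other value. We call
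this \emph{repairing} $a$. There are three cases.

\smallskip
\emph{Case 1: $h+y\le\frac38$.} Take $A=y$, $B=h$ and $d\nu=3\,d\kappa$. We have
$3\int_0^{1/2}E(\kappa a)\,d\kappa=\frac12$, and must account for the two missing
end intervals. With $X=ha-1$,
\[
 hX^2-3\int_0^{h/2}E(\kappa a)\,d\kappa
 \ge hX^2-3\int_0^{h/2}(1-2\kappa a)^2d\kappa
 =\tfrac h2(X^2+X-1)\ge-\tfrac58h .
\]
For even $a$ the same estimate holds at the other end, with $y$ in place of $h$.
For odd $a$ the other end contributes at most $\frac12y^3a^2\le A(ya)^2$. Hence
$L_a\ge\frac12-\frac58(h+y)$, while $A+B+\nu(I)=\frac12(3-h-y)$. Dividing the
weighting by $1-\frac54(h+y)$ gives $L_a\ge\frac12$ and a margin of at least
$\frac52-\frac{42}{17}>0$.

\smallskip
\emph{Case 2: $h+y\ge\frac38$ and $y\le h-\frac15$.} Then $h\ge\frac{23}{80}$ and
$y<\frac15$. Take
\[
 A=\frac h{(1-y)(1-3y)},\qquad B=\frac1{2-3h}\ge\frac12,
\]
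and let $\nu$ be concentrated at $\frac13$ with mass
\[
 3h\Bigl(\frac{1-4y}{(1-y)(1-3y)}-\frac1{2(2-3h)}\Bigr).
\]
This mass is non-negative, because $2(2-3h)\ge1+3y$ and $y\le\frac15$. Put
$\varphi=y/(1-y)\le\frac14$ and $\psi=(3h-1)/(2-3h)>-\frac16$. Direct calculation
gives the margin $2-4h(1+\varphi)\ge2\eta$, and
\[
 L_1=L_2=L_3=\tfrac12,\qquad L_4=\tfrac12+4h(\psi-\varphi),
\]
\[
 L_5\ge\tfrac12+8h\psi,\qquad L_6=\tfrac12+4h(1-2\varphi+3\psi)\ge\tfrac12 .
\]
For $a\ge7$ we have $ha\ge2$ and so $L_a\ge\frac12$. If $\varphi\le\psi$ we are
done.

Otherwise $y>3h-1$, whence $h<\frac25$ and $\eta<2-5h$. Repair $4$ and, if
necessary, $5$. From $y\le h-\frac15$ we get $\varphi\le5/(6-5h)-1$, so the margin
is now at least $4h(\Theta+2\min(\psi,0))$, where
\[
 \Theta=\frac1{2h}+\frac1{2-3h}-\frac{10}{6-5h}
   =\frac{(2-5h)(6-13h)}{2h(2-3h)(6-5h)} .
\]
For $h\ge\frac13$ this is at least $c\eta$. For $h\le\frac13$ the Cauchy--Schwarz
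inequality gives $\frac1{2h}+\frac3{2-3h}\ge\frac12(\sqrt{3/2}+\sqrt3)^2>4.37$, and
so $\Theta+2\psi>4.37-\frac{30}{13}-2>0$.

\smallskip
\emph{Case 3: $h+y\ge\frac38$ and $y\ge h-\frac15$.} Then
$\frac3{16}\le h<\frac25$. Put $b=1-3y$ and $D=b+h$, take
\[
 A=\frac{3h}{2(1-2y)D},\qquad B=\frac b{2(1-2h)D},
\]
and let $\nu$ be concentrated at $\frac14$ with mass
\[
 \frac{hb}D\Bigl(\frac3{1-2y}-\frac1{1-2h}\Bigr).
\]
This mass is non-negative because $y\ge3h-1$, and $B\ge\frac12$ because
$6y\le1+2h$. Direct calculation gives the margin $\mu:=2(b-h)/D\ge\eta$, and
$L_1=L_2=L_4=\frac12$. Furthermore
\begin{align*}
 L_7-L_1&=\frac{6h}D\Bigl(\frac{12y^2}{1-2y}+\frac{b(4h-1)}{1-2h}\Bigr),\\
 L_8-L_4&=\frac{4h}D\Bigl(\frac{3y(6y-1)}{1-2y}+\frac{b(6h-1)}{1-2h}\Bigr).
\end{align*}
Both are non-negative. In the first bracket this is clear unless $h<\frac14$. Then
$y\ge\frac18$ and the two terms are at least $\frac14$ and $-\frac14$. In the second
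it is clear unless $y<\frac16$. Then $h\ge\frac5{24}$ and the terms are at least
$-\frac3{16}$ and $\frac3{14}$.

The values $L_a$ lie on a convex parabola for odd $a$. For even $a$ they lie on
another, apart from the mass of $\nu$, which is added when $4\mid a$. It follows
that $L_a\ge\frac12$ for all $a\ge7$.

Only $3$, $5$ and $6$ may need repair. Put
\[
 j=\frac{2h}{1-2h},\qquad \lambda=\frac{y^2}{1-2y}=\frac{(1-b)^2}{3(1+2b)} .
\]
Then $\mu=(4h/D)S$ and $\frac12-L_a=(4h/D)S_a$, where $4h/D\ge\frac12$ and
\[
 S=b+\frac bj-\frac12,\quad S_3=\frac b2-3\lambda,\quad
 S_5=b-\frac{bj}2-9\lambda,\quad S_6=1-bj-6\lambda .
\]
Let $J$ be the set of $a\in\{3,5,6\}$ with $S_a>0$. After the repairs the margin is
$(4h/D)(S-\sum_JS_a)$. For five of the possible sets, the inequality of the
arithmetic and geometric means removes $j$ and gives the following bounds.
\[
\begin{array}{l|l|l}
 J&\text{lower bound for }S-\sum_JS_a&\text{the bound times }1+2b\\ \hline
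 \{5\}&1.4b+9\lambda-0.5&5.8b^2-5.6b+2.5\\
 \{3,5\}&0.9b+12\lambda-0.5&5.8b^2-8.1b+3.5\\
 \{3,6\}&2.5b+9\lambda-1.5&8b^2-6.5b+1.5\\
 \{5,6\}&2.4b+15\lambda-1.5&9.8b^2-10.6b+3.5\\
 \{3,5,6\}&1.94b+18\lambda-1.5&9.88b^2-13.06b+4.5
\end{array}
\]
All five quadratics have negative discriminant, so in these cases the margin is
bounded below by a positive constant.

If $J=\{3\}$, then $S_3=(1-5y)/(2-4y)$ shows that $y<\frac15$. From
$h\le y+\frac15$ we get
\[
 S=\frac{b-h}{2h}\ge\frac{2(1-5y)}{1+5y}\ge\frac65S_3,
\]
so a margin of at least $\mu/6$ remains.

If $J=\{6\}$, we use
\[
 S-S_6=\frac{b(j-1)^2}j+\frac{(4b-1)^2}{2(1+2b)} .
\]
This is non-negative, and is bounded below by a positive constant outside any
fixed neighbourhood of $h=y=\frac14$. Inside a small such neighbourhood $A$ is
close to $\frac32$, so $L_a>\frac34$ for odd $a\ge3$. There we put
$d=\frac12-L_6\le\mu$ and, in place of the repair, add the mass $9d/8$ at
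$\frac16$. As $E(a/6)\ge\frac19$ unless $a\equiv3\pmod6$, every $L_a$ is now at
least $\frac12+\frac d8$. Dividing the weighting by $1+\frac d4$ leaves the margin
$(\mu-\frac d2)/(1+\frac d4)\ge\mu/3$.
\end{proof}

\section{Pluricanonical forms}

For the values of $h$ and $y$ attached to $\cA$ in Section \ref{inf} we have
$\eta=(n-n_0)/n$. So Proposition \ref{weights} applies exactly when Proposition
\ref{low} does not. We first bring the weighting into the form in which it will be
used.

\begin{lemma}\label{edge}
There are constants $c_1$ and $C_2$ with the following property. If
$\eta G\ge C_2$, there are non-negative rational numbers $A$, $B$,
$\nu_0,\dots,\nu_{q_2}$ with sum $\frac52$ such that, for every $v$ and every node
$w$, the number
\[
 f_w:=AY_w^2+BX_w^2+4\sum_s\nu_s\|\kappa_sa_w-\tfrac12m_w\|^2
   +(1-\alpha_w)(\tfrac12m_w-1-\alpha_w)
\]
is non-negative, and is at least $c_1\eta G\alpha_w$ if $\alpha_w\le\frac12$.
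\end{lemma}
\begin{proof}
Start from the weighting of Proposition \ref{weights} and add the uniform measure on
$I$ of mass $c_0\eta/3$. Move each point of the measure to the nearest $\kappa_s$.
Round $A$ and the masses up to rational numbers, using at most $c_0\eta/3$ of the
margin, and add the rest of the margin to $B$. Then $B$ has increased by at least
$c_0\eta/3$.

We omit the index $w$. Since $\eta>0$ forces $h+y<\frac35$, the interval $I$ has
length at least $\frac15$. So the mean of $\|\kappa a-\frac12m\|^2$ over $I$ is at
least $\frac1{300}$. Moving the measure changes $f$ by at most $5\alpha$.

If $m=1$, then $X=ha-1$, and $Y$ is $-ya$ for odd $a$ and $\pm1-ya$ for even $a$. So
the original weighting contributes at least $L_a\ge\frac12$, while the last term of
$f$ is at least $-\frac12-\alpha$. If $2\le m\le4$, that term is at least $-\alpha$.
For $m\le4$ we thus have
\[
 f\ge c\eta(1+X^2)-6\alpha,\qquad \alpha=\frac{m+X}G\le\frac{5(1+X^2)}G,
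\]
and $f\ge\frac12c\eta(1+X^2)$ once $\eta G$ is large. If $m\ge5$, then
$f\ge BX^2+(1-\alpha)m/10$.

Hence $f\ge0$ in all cases, and $f\ge c'\eta(m+X^2)$ if $\alpha\le\frac12$. It
remains to note that $G\alpha=m+X\le2(m+X^2)$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds. Let
$\cA^n(r_1,r_2)$ be a component of the moduli space of Abel curves of genus $g\ge1$
and order $n$, and put $n_0=\max\{(r_1+3r_2)/2,\ 2r_2-r_1\}$.
\begin{enumerate}
\item[(i)] If $n\le n_0$, then $\cA^n(r_1,r_2)$ is uniruled.
\item[(ii)] If $n\ge n_0+C$ and $g\ge C$, then $\cA^n(r_1,r_2)$ is of general type.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition \ref{low}. For (ii), note that $n_0\le4G$. So
$\eta G\ge(n-n_0)/8$ if $n\le8G$, and $\eta G\ge G/2$ otherwise. By the choice of
$C$ we may therefore assume that $\eta G\ge C_2$, that
$c_1\eta G\ge\max(4C_1,2)$, and that $G\ge237$.

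With the numbers of Lemma \ref{edge} and a common denominator $k$, put
\[
 \omega:=\Bigl(\Delta^{4B-5}\prod_sH_s^{4\nu_s}\cdot\Omega\Bigr)^{\otimes k}.
\]
This is a regular pluricanonical form on $Z$, since $\Delta$ is a unit. It is not
zero, by Proposition \ref{hankel}. We claim that for every divisorial valuation $v$
of $K$, and every choice of the point $z$,
\begin{equation}\label{goal}
 \val(\omega)\ge1+u .
\end{equation}

Lemma \ref{age} and Propositions \ref{lattice} and \ref{hankel} give
\[
 \val(\omega)\ge\age(\tau)+\sum\ell_wf_w .
\]
Indeed, the coefficient of $X_w^2$ is $\frac54+(B-\frac54)=B$, and that of $Y_w^2$
is $\frac54-(B-\frac54)-\sum\nu_s=A$.

Suppose that the top has $r\ge2$ children. At least $r-1$ of them have
$\alpha_w\le\frac12$. Choose a leaf in each of these. The paths from those leaves to
the top share no node other than $o$, so \eqref{path} and Lemma \ref{edge} give
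\[
 \sum\ell_wf_w\ge c_1\eta G(r-1)u .
\]
If $\age(\tau)\ge1$, this proves \eqref{goal}. If not, take a child $w$ of the top
with $\alpha_w\ge1/r$. By \eqref{path} and Proposition \ref{ages}(ii) we have
$u\ge\ell_w\alpha_w\ge1/(C_1r)$, so that $(r-1)u\ge1/(2C_1)$. Half of
$c_1\eta G(r-1)u$ is then at least $1$ and the other half is at least $u$. Again
\eqref{goal} holds.

Suppose next that there is only one leaf. Then $u=0$, and as $P$ is normalised the
leaf is the unit disc. If $\zeta\ne1$, Proposition \ref{ages}(i) with $m_o=G$ gives
$\age(\tau)\ge1$. If $\zeta=1$, then $z$ is a $\kk[[\varpi]]$-point of the smooth
variety $Z$. The vectors $\partial_iz$ are then integral and $\partial_1z$ is
divisible by $\varpi$, so $\val(\omega)\ge1$. This proves the claim.

Replacing $z$ by a conjugate under $\Gamma_Z$ does not change $u$. So the product
$\omega_0$ of the conjugates of $\omega$ is a non-zero pluricanonical form over $K$
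that also satisfies \eqref{goal}. As $P$ is normalised, the top node contains $0$,
and all roots of $P\pm1$ have absolute value at most $\exp u$. Hence for each
$\Gamma_Z$-invariant regular function $\phi$ on $Z$ there is an integer $d$,
independent of $v$, with $v(\phi)\ge-du$. For $j\ge d$ the form
$\phi\,\omega_0^{\otimes j}$ is then regular at every divisorial valuation of $K$,
and so on every smooth projective model of $\cA$. Letting $\phi$ run through $1$ and
a finite set of invariants that generates $K$, we see that some pluricanonical map
is birational.
\end{proof}

As the type varies, $n_0$ ranges from $2g+2$, for $r_1=r_2$, to $4g+1$, for $r_1=1$.
For $n\ge2g+2$ there is always a component with $r_2-r_1\le2$ and one with
$r_1\le2$. This gives two thresholds for the moduli space as a whole, both sharp up
to an additive constant.

\begin{corollary}
Let $g\ge C$ and $n\ge g+1$, and consider the moduli space of Abel curves of genus
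$g$ and order $n$.
\begin{enumerate}
\item[(i)] All its components are uniruled if $n\le2g+2$, and some component is of
general type if $n\ge2g+3+C$.
\item[(ii)] Some component is uniruled if $n\le4g-2$, and all components are of
general type if $n\ge4g+1+C$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $g\ge C$ and $n\ge4g+1+C$, a very general solution of Abel's problem thus lies
in no non-constant family over a rational or elliptic curve. If one admits the
Bombieri--Lang conjecture, the solutions defined over a given number field are then
not Zariski dense in any component. This does not exclude special families of larger
order.
\end{remark}

\end{document}
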